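# A short proof of moderate deviations for stochastic evolution equations in fast Markovian environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian and Yin recently proved a moderate deviation principle for semilinear stochastic evolution equations in two kinds of fast environment: an independent exponentially ergodic Markov process, and a state-dependent finite chain. We give a short, self-contained proof of both theorems under weaker hypotheses. Working with moments whose order equals the large deviation speed, we reduce the problem to one moment inequality and one scalar Laplace limit. An elementary lemma, which says that exponential mixing survives slowly varying changes of measure, replaces regeneration theory.

## 1. Introduction

### 1.1 Setting and theorem

Let $H$ be a separable real Hilbert space, $W$ a cylindrical Wiener process on $H$, and $E$ a Polish space. Consider the mild solution of

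$$dX_t=[AX_t+F(X_t,\xi_t)]\,dt+\sqrt\varepsilon\,\sigma(X_t,\xi_t)\,dW_t,\qquad 0\le t\le1, \tag{1}$$

with a fixed deterministic $X_0\in H$. We suppress dependence on $\varepsilon$. The letter $K$ denotes constants independent of $\varepsilon$, and $\nu g=\int g\,d\nu$. We assume the following.

- $A$ is self-adjoint, and $Ae_k=-\alpha_ke_k$ for an orthonormal basis $(e_k)$, with $0<\alpha_k\uparrow\infty$.
- $F:H\times E\to H$ is measurable and $|F(0,z)|\le K$. Each $F(\cdot,z)$ is $K$-Lipschitz and Gâteaux differentiable.
- $\sigma:H\times E\to\mathcal L(H)$ is strongly measurable and $\|\sigma(x,z)\|\le K(1+|x|)$. For some $\vartheta\in[0,1)$ and all $0<r\le1$,
$$\|e^{rA}\sigma(0,z)\|_{\rm HS}^2\le Kr^{-\vartheta},\qquad \|e^{rA}[\sigma(x,z)-\sigma(y,z)]\|_{\rm HS}^2\le Kr^{-\vartheta}|x-y|^2 .$$

The environment $\xi$ is càdlàg and adapted, and follows one of two models.

**Model (M).** Here $\xi_t=\zeta_{t/\varepsilon}$, where $\zeta$ is a Markov process independent of $W$, with transition semigroup $P_r$, initial law $\mu$ and invariant law $\pi$. There are $\rho\in(0,1)$ and a finite function $\phi\in L^1(\mu)\cap L^1(\pi)$ such that

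$$d_r(z):=\sup_{|\varphi|\le1}|P_r\varphi(z)-\pi\varphi|\le\phi(z)\rho^r\qquad(r\ge0,\ z\in E).$$

We put $\pi(t,x)=\pi$.

**Model (S).** Here $E$ is finite and $\xi$ jumps with generator $\varepsilon^{-1}Q(t,X_t)$. That is, $\varphi(\xi_t)-\varepsilon^{-1}\int_0^t(Q(s,X_s)\varphi)(\xi_s)\,ds$ is a martingale for every $\varphi$. The matrix $Q(t,x)$ is bounded, Lipschitz on $[0,1]\times H$ and Gâteaux differentiable in $x$. Its off-diagonal entries are at least $\gamma>0$. Its invariant law $\pi(t,x)$ is a smooth function of the matrix, so it is also Lipschitz and Gâteaux differentiable.

Well-posedness is standard [2, Ch. 7]. For any adapted càdlàg $\xi$, Picard iteration gives a unique continuous solution of (1), with $\sup_t\mathbb E|X_t|^q<\infty$ for fixed $\varepsilon$ and $q$. In model (S) the pair $(X,\xi)$ is built jump by jump.

The averaged drift $\bar F(t,x)=\pi(t,x)F(x,\cdot)$ is locally Lipschitz with linear growth. Let $\bar X\in C([0,1];H)$ be the mild solution of $\dot{\bar X}=A\bar X+\bar F(t,\bar X)$ with $\bar X_0=X_0$. Put

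$$\nu_t=\pi(t,\bar X_t),\qquad b_t(z)=F(\bar X_t,z)-\bar F(t,\bar X_t).$$

In model (M) let $\chi_t=\int_0^\infty P_rb_t\,dr$. In model (S) let $\bar Q_t=Q(t,\bar X_t)$ and $\chi_t=\int_0^\infty e^{r\bar Q_t}b_t\,dr$, so that $-\bar Q_t\chi_t=b_t$ and $\nu_t\chi_t=0$. Define

$$C_t=\nu_t\big(b_t\otimes\chi_t+\chi_t\otimes b_t\big)+\nu_t\big(\sigma\sigma^*(\bar X_t,\cdot)\big),\qquad B_t=\nu_t\nabla F(\bar X_t,\cdot)+B_t^\pi .$$

Here $B^\pi=0$ in model (M), and $B_t^\pi v=\sum_i\nabla\pi_i(t,\bar X_t)[v]\,F(\bar X_t,i)$ in model (S).

These operators are uniformly bounded and strongly measurable in $t$, and $C_t\ge0$. Indeed, in model (M) the first term of $C_t$ is the limiting covariance of $R^{-1/2}\int_0^Rb_t(\zeta_r)\,dr$ under stationarity. In model (S) it equals $\sum_{i,j}\nu_t(i)\bar Q_t(i,j)(\chi_t(j)-\chi_t(i))^{\otimes2}$.

Let $\mathcal X$ be the space of continuous paths $[0,1]\to H$ starting at $0$, with the uniform norm. Let $\mathscr D_A=\mathcal X\cap W^{1,2}(0,1;H)\cap L^2(0,1;\mathcal D(A))$. For $x\in\mathscr D_A$ put $v^x_t=\dot x_t-Ax_t-B_tx_t$.

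**Theorem 1.** *Let $h=h(\varepsilon)\to\infty$ and $\sqrt\varepsilon h\to0$. In either model, $\eta=(X-\bar X)/(\sqrt\varepsilon h)$ satisfies the large deviation principle (LDP) in $\mathcal X$ with speed $h^2$ and good rate function*

$$I(x)=\int_0^1\sup_{y\in H}\Big\{\langle v_t^x,y\rangle-\tfrac12\langle C_ty,y\rangle\Big\}dt=\frac12\int_0^1\big|[C_t^{1/2}]^\dagger v_t^x\big|^2dt . \tag{2}$$

*Here $[C_t^{1/2}]^\dagger v$ is the preimage of $v$ of least norm. The value is $+\infty$ unless $x\in\mathscr D_A$ and $v_t^x\in\operatorname{Ran}C_t^{1/2}$ for almost every $t$.*

### 1.2 Previous work and what is new

In finite dimensions, Guillin [6, 7] treated model (M) using regeneration and a conditional Schilder theorem, and Qian [11] treated fast switching. Kontoyiannis and Meyn [8] give a spectral approach to scalar, time-independent additive functionals. Gasteratos, Salins and Spiliopoulos [4] used weak convergence methods when the fast motion is itself a reaction–diffusion equation.

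Theorem 1, under additional hypotheses, is due to Qian and Yin [12]: Theorem 3.5 there is model (M), and Theorem 4.4 is model (S). They write $G\mathsf Q$ for $\sigma$ and call the speed $h^{-2}$. To my knowledge theirs is the only existing proof.

The contribution of this paper is a simpler proof. It uses no result from [12] and no earlier moderate deviation or concentration theorem for Markov processes.

| Ingredient of [12] | Replacement |
|---|---|
| Split chains, regeneration, Banach-valued moderate deviations for $m$-dependent sequences | Lemma 4 and one Duhamel identity |
| Bernstein inequalities, chaining, exponential convolution estimates, unitary dilation, stopping times | Lemma 3 and one Gronwall estimate in $L^{h^2}$ |
| Time discretization, limits of approximate rate functions, conditional Schilder estimates, Puhalskii's martingale theorem | One application of the Gärtner–Ellis theorem |

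The proof also removes three hypotheses of [12].

1. In model (M), $X_0$ is arbitrary in $H$. In [12] it lies in $\mathcal D((-A)^\theta)$ with $\theta>1/2$.
2. No continuity of $\nabla F$ is required.
3. In model (S), the rates may depend on the whole state rather than a finite-dimensional observation, and they need not be twice differentiable.

Several devices are borrowed. The factorization method is due to Da Prato, Kwapień and Zabczyk (see [2, §5.3]), and its use for tightness to Gątarek and Gołdys [5]. Martingale correctors go back to Gordin and to Papanicolaou, Stroock and Varadhan. The test function $\cosh|x|$ comes from Pinelis [10], and the truncation in Section 3 appears in Dedecker and Gouëzel [1]. That geometric ergodicity yields a Lyapunov function is classical [9, Ch. 15], but we construct one directly.

Sections 2–4 prove the theorem for model (M). Section 5 adds model (S).

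### 1.3 Conventions and standard tools

Throughout, $\varepsilon$ is small and

$$a=\sqrt\varepsilon\,h\to0,\qquad p=h^2=a^2/\varepsilon\to\infty,\qquad \|Y\|_p=(\mathbb E|Y|^p)^{1/p}.$$

Write $Y\approx Y'$ if $p^{-1}\log\mathbb P(|Y-Y'|>r)\to-\infty$ for every $r>0$. Markov's inequality reads $\mathbb P(|Y|>r)\le(\|Y\|_p/r)^p$. In particular, $\|Y\|_p\to0$ implies $Y\approx0$.

We use the standard bound

$$\Big\|\int_0^t\Psi_s\,dW_s\Big\|_p^2\le(p-1)\int_0^t\big\|\,\|\Psi_s\|_{\rm HS}\big\|_p^2\,ds. \tag{3}$$

Indeed, by Itô's formula and Hölder's inequality, the $p$-th moment $y(t)$ of the integral satisfies $y'\le\frac12p(p-1)y^{1-2/p}\|\,\|\Psi_t\|_{\rm HS}\|_p^2$.

We also use the following textbook criterion.

**LDP criterion.** *Let $\eta$ be exponentially tight in $\mathcal X$ at speed $p$. Let $\ell_1,\ell_2,\ldots\in\mathcal X^*$ separate points, and let $Y_j\approx\ell_j(\eta)$. Suppose that for each $d$, the function $p^{-1}\log\mathbb E\exp(p\sum_{j\le d}\theta_jY_j)$ converges pointwise to a finite differentiable function $\Lambda_d(\theta)$ on $\mathbb R^d$. Then $\eta$ satisfies the LDP with good rate function $\sup_{d,\theta}\{\sum_{j\le d}\theta_j\ell_j(x)-\Lambda_d(\theta)\}$.*

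This is the Gärtner–Ellis theorem, followed by exponential equivalence, the Dawson–Gärtner theorem in $\mathbb R^{\mathbb N}$, and inverse contraction along the injection $x\mapsto(\ell_j(x))_j$. See [3, Theorems 2.3.6, 4.2.13, 4.6.1 and 4.2.4].

## 2. Reduction to two properties of the environment

Call a deterministic measurable function $g_t(z)$ *centred* if $\nu_tg_t=0$ for all $t$. Let $\mathcal T$ be the linear span of the functions $t\mapsto t^je_k$. For $u\in\mathcal T$ put

$$f_t=\langle u_t,b_t\rangle,\qquad \kappa_t=\tfrac12|\sigma(\bar X_t,\cdot)^*u_t|^2,\qquad M_u=\frac1h\int_0^1\langle\sigma(\bar X_t,\xi_t)^*u_t,dW_t\rangle,$$

$$\Lambda(u)=\frac12\int_0^1\langle C_tu_t,u_t\rangle\,dt=\int_0^1\nu_t\big(f_t\langle u_t,\chi_t\rangle+\kappa_t\big)\,dt .$$

The functions $f$ and $\kappa$ are bounded. Moreover $f$ is centred, and continuous in $t$ uniformly in $z$. Constants in statements involving $u$ may depend on $u$.

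We will verify two properties in each model.

**(I) Moment inequality.** There is $K$ such that, for all $T\le1$ and all centred $H$-valued $g$ with $|g_t(z)|\le c_t$ and $c\in L^2(0,T)$,

$$\Big\|\frac1a\int_0^Tg_t(\xi_t)\,dt\Big\|_p^2\le K\|c\|_{L^2}^2\Big(1+\int_0^T\|\eta_t\|_p^2\,dt\Big).$$

**(II) Laplace limit.** There are random variables $N_u$, linear in $u\in\mathcal T$, such that

$$N_u\approx\frac1a\int_0^1f_t(\xi_t)\,dt-\int_0^1\langle u_t,B_t^\pi\eta_t\rangle\,dt,\qquad \frac1p\log\mathbb E\,e^{p(N_u+M_u)}\to\Lambda(u).$$

**Proposition 2.** *Properties (I) and (II) imply the conclusion of Theorem 1.*

*Proof.* The first two steps use only (I).

**Step 1: moments and exponential tightness.** Subtracting the mild equations gives $\eta_t=\int_0^te^{(t-s)A}dJ_s$, with the shorthand

$$dJ_s=\frac{b_s(\xi_s)}a\,ds+\frac{F(X_s,\xi_s)-F(\bar X_s,\xi_s)}a\,ds+\frac1h\,\sigma(X_s,\xi_s)\,dW_s .$$

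For $0\le\beta<(1-\vartheta)/2$ let

$$Y_t^\beta=\int_0^t(t-s)^{-\beta}e^{(t-s)A}dJ_s,\qquad n(t)=\sup_{s\le t}\|\eta_s\|_p^2<\infty .$$

Bound the first term of $Y^\beta_t$ by (I), with $g_s=(t-s)^{-\beta}e^{(t-s)A}b_s$. Bound the second by the Lipschitz property and Cauchy–Schwarz. Bound the third by (3), using $|X_s|\le K+a|\eta_s|$ and $(p-1)/h^2\le1$. The result is

$$\|Y_t^\beta\|_p^2\le K\Big(1+\int_0^tn(s)\,ds+a^2n(t)\Big).$$

Since $Y^0=\eta$, the right side also bounds $n(t)$. As $a\to0$, we can absorb the last term and apply Gronwall's lemma. Thus

$$\sup_t\|\eta_t\|_p\le K,\qquad\sup_t\|Y_t^\beta\|_p\le K. \tag{4}$$

Now fix $\beta\in(0,(1-\vartheta)/2)$ and $q>1/\beta$, with conjugate exponent $q'$. The stochastic Fubini theorem gives the factorization formula

$$\Gamma(\beta)\Gamma(1-\beta)\,\eta=\mathcal RY^\beta,\qquad(\mathcal Ry)_t=\int_0^t(t-s)^{\beta-1}e^{(t-s)A}y_s\,ds .$$

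The operator $\mathcal R:L^q(0,1;H)\to\mathcal X$ is compact. Indeed, on each coordinate it is convolution with an $L^{q'}$ kernel, hence compact by Arzelà–Ascoli. On the coordinates beyond $k$, its norm is at most $\|s^{\beta-1}e^{-\alpha_ks}\|_{L^{q'}(0,1)}$, which tends to $0$.

Once $p\ge q$, Jensen's inequality and (4) give $\mathbb E\|Y^\beta\|_{L^q}^p\le K^p$. Hence $\mathbb P(\|Y^\beta\|_{L^q}>R)\le(K/R)^p$ for every $R$, and $\eta$ is exponentially tight.

**Step 2: averaging and linearization.** Let $g$ be deterministic, real and measurable, possibly depending on $\varepsilon$, with $|g|\le K$. Then

$$\int_0^1g_t(\xi_t)\,dt\approx\int_0^1\nu_tg_t\,dt, \tag{5}$$

because by (I) and (4) the difference has $L^p$ norm $O(a)$.

Next let $\psi_t(x,z)$ be real, measurable, and $K$-Lipschitz and Gâteaux differentiable in $x$. We claim that

$$\int_0^1\frac{\psi_t(\bar X_t+a\eta_t,\xi_t)-\psi_t(\bar X_t,\xi_t)}a\,dt\approx\int_0^1\nu_t\big(\nabla\psi_t(\bar X_t,\cdot)[\eta_t]\big)\,dt. \tag{6}$$

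Let $\Delta(x)$ be the difference of the two sides when $\eta$ is replaced by a fixed path $x\in\mathcal X$. Then $\Delta(x)\approx0$, by (5) and dominated convergence. Also, $\Delta$ is $2K$-Lipschitz in $x$. Given a compact $\mathcal K\subset\mathcal X$ and $r>0$, choose a finite $r/(4K)$-net $(x^j)$ of $\mathcal K$. Then

$$\mathbb P(|\Delta(\eta)|>r)\le\mathbb P(\eta\notin\mathcal K)+\sum_j\mathbb P(|\Delta(x^j)|>r/2).$$

Exponential tightness now gives (6).

**Step 3: the LDP.** For $u\in\mathcal T$ define $\ell_u\in\mathcal X^*$ by

$$\ell_u(x)=\langle u_1,x_1\rangle-\int_0^1\big(\langle\dot u_t+Au_t,x_t\rangle+\langle u_t,B_tx_t\rangle\big)\,dt .$$

For $x\in\mathcal X$ and $v\in L^2(0,1;H)$,

$$\ell_u(x)=\int_0^1\langle u_t,v_t\rangle\,dt\ \text{ for all }u\in\mathcal T\quad\Longleftrightarrow\quad x\in\mathscr D_A\text{ and }v^x=v. \tag{7}$$

The implication from right to left is integration by parts. Conversely, put $y=v+Bx$. Polynomials are dense in $C^1[0,1]$, so the coordinates solve $\dot x^k+\alpha_kx^k=y^k$ with $x_0^k=0$. Squaring and integrating gives $\int(\dot x^k)^2+\alpha_k^2\int(x^k)^2\le\int(y^k)^2$. Summing over $k$ proves (7). The case $v=0$ and Gronwall's lemma show that the $\ell_u$ separate points.

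Each coordinate of $\eta$ is a semimartingale, so integration by parts gives

$$\ell_u(\eta)=\int_0^1\langle u_t,dJ_t\rangle-\int_0^1\langle u_t,B_t\eta_t\rangle\,dt .$$

The assumption on $\sigma$ at $r=1$ gives $|[\sigma(x,z)-\sigma(y,z)]^*e_k|\le Ke^{\alpha_k}|x-y|$. By (3) and (4), the stochastic integral in $\int\langle u,dJ\rangle$ therefore differs from $M_u$ by $O(a)$ in $L^p$. Applying (6) to $\psi_t=\langle u_t,F\rangle$, and then using (II), we obtain

$$\ell_u(\eta)\approx N_u+M_u .$$

Apply the LDP criterion to a countable basis of $\mathcal T$. It shows that $\eta$ satisfies the LDP with good rate function $I(x)=\sup_{u\in\mathcal T}\{\ell_u(x)-\Lambda(u)\}$.

**Step 4: the rate function.** If $\ell$ is a linear functional on a vector space and $\Sigma$ is a linear map from that space into a Hilbert space, then

$$\sup_u\{\ell(u)-\tfrac12|\Sigma u|^2\}=\min\{\tfrac12|w|^2:\ \ell=\langle w,\Sigma\,\cdot\,\rangle\},\qquad\min\emptyset=\infty. \tag{8}$$

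Completing the square gives "$\le$". If the supremum is $s<\infty$, scaling $u$ gives $|\ell(u)|\le\sqrt{2s}\,|\Sigma u|$, and the Riesz representation theorem gives "$\ge$".

Take $\Sigma u=C^{1/2}u\in L^2(0,1;H)$. By (7) and (8), $I=\infty$ outside $\mathscr D_A$, and on $\mathscr D_A$

$$I(x)=\min\{\tfrac12\|w\|_{L^2}^2:\ C_t^{1/2}w_t=v_t^x\text{ for a.e. }t\}.$$

Where this equation is solvable, its least-norm solution is $[C_t^{1/2}]^\dagger v_t^x=\lim_k(C_t+1/k)^{-1}C_t^{1/2}v_t^x$, which is measurable in $t$. This gives the second expression in (2). The two integrands in (2) agree by (8) with $\Sigma=C_t^{1/2}$. ∎

## 3. A moment inequality

The following lemma will give (I) in both models.

**Lemma 3.** *Let $G$ and $U$ be progressively measurable $H$-valued processes on $[0,T]$ such that $\int_0^tG_s\,ds+\varepsilon U_t$ is a martingale. Put*

$$S_t=\frac a\varepsilon\int_0^tG_s\,ds,\qquad Z_t=\cosh|S_t| .$$

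*Suppose that $|G_t|\le\bar c_t$ and $\mathbb E[Z_t|U_t|]\le\bar c_t\,\mathbb EZ_t$, where $\bar c$ is deterministic and $a\bar c\le\frac12$. Then*

$$\Big\|\frac1a\int_0^TG_t\,dt\Big\|_p\le4\exp\big(2\|\bar c\|_{L^2}^2\big).$$

*Proof.* The function $\Phi(x)=\cosh|x|$ is smooth, with $\nabla\Phi(0)=0$ and $|\nabla\Phi|\le\Phi$. Its Hessian has eigenvalues $\cosh|x|$ and $\sinh|x|/|x|$, so $\|\nabla^2\Phi\|\le\Phi$. Since $\nabla\Phi(S_t)=\int_0^t\nabla^2\Phi(S_s)\dot S_s\,ds$, a second integration gives

$$\Phi(S_t)+a\langle\nabla\Phi(S_t),U_t\rangle=1+\int_0^t\big\langle\nabla^2\Phi(S_s)\dot S_s,\ S_t+aU_t-S_s\big\rangle\,ds .$$

As $S+aU$ is a martingale, $\mathbb E[S_t+aU_t-S_s\mid\mathcal F_s]=aU_s$. Taking expectations and using $a^2/\varepsilon=p$, we get

$$\tfrac12\mathbb EZ_t\le1+p\int_0^t\bar c_s^2\,\mathbb EZ_s\,ds .$$

By Gronwall's lemma, $\mathbb EZ_T\le2\exp(2p\|\bar c\|_{L^2}^2)$. Finally, $a^{-1}\int_0^TG_t\,dt=S_T/p$ and $|S_T/p|^p\le e^{|S_T|}\le2Z_T$. ∎

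**A normalization.** In proving (I), we may assume that

$$\|c\|_{L^2}\le1\quad\text{and}\quad ac\le\delta, \tag{9}$$

for any fixed $\delta>0$, and omit the factor $\|c\|_{L^2}^2$ from the conclusion. To see this, first scale to $\|c\|_{L^2}=1$. The times at which $ac_t>\delta$ contribute at most $\int c_t^2\,dt/\delta=1/\delta$ to $a^{-1}\int g_t(\xi_t)\,dt$. So we may set $g$ and $c$ to zero at those times.

Extend $c$ by zero beyond $T$, and for $\gamma>0$ put

$$\tilde c_t=\int_0^\infty e^{-\gamma r}c_{t+\varepsilon r}\,dr .$$

Then $\|\tilde c\|_{L^2}\le\|c\|_{L^2}/\gamma$ and $\sup\tilde c\le\sup c/\gamma$. Hence, for given $K$ and $\gamma$, under (9) with $\delta$ small the function $\bar c=c+K\tilde c$ has bounded $L^2$ norm and satisfies $a\bar c\le\frac12$.

## 4. Model (M)

Since $\phi$ may be unbounded, the mixing bound cannot be used pointwise. The next lemma shows that it holds on average under every slowly varying change of measure.

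**Lemma 4.** *There are $\gamma>0$ and $K$ with the following property. Let $Z>0$ be adapted to the filtration of $\xi$, with*

$$Z_0=1,\qquad|\log Z_t-\log Z_s|\le\frac{\gamma|t-s|}{3\varepsilon}. \tag{10}$$

*Then $\mathbb E[Z_t\,d_r(\xi_t)]\le Ke^{-\gamma r}\,\mathbb EZ_t$ for all $t$ and all $r\ge0$.*

*Proof.* Rescale time so that $\varepsilon=1$ and $\xi=\zeta$. If $Z$ has a terminal time, keep it constant afterwards. The semigroup property gives $d_{r+s}\le d_r$ and $d_{r+s}\le P_sd_r$.

*A Lyapunov function.* Choose $R\ge2$ such that $D=\{\phi\le R\}$ has $\pi(D)>0$, and put $R'=1+R/(1-\sqrt\rho)$. Choose $\lambda=e^\gamma>1$ so close to $1$ that $\lambda\rho\le\sqrt\rho$ and $(\lambda-1)R'\le\pi(D)$. Define the bounded functions

$$V_n=R'+\sum_{0\le k<n}\lambda^k\big(\pi(D)-P_k\mathbf 1_D\big).$$

The $k$-th term is at most $\phi\rho^{k/2}$ in absolute value. Hence $V_n\ge1$ on $D$, and $V_n$ converges pointwise to a function $V\le K(1+\phi)$. Moreover,

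$$\lambda P_1V_n=V_{n+1}+(\lambda-1)R'-\pi(D)+\mathbf 1_D\le V_{n+1}+\mathbf 1_D .$$

Thus $V_{n+1}\ge\lambda P_1V_n$ off $D$, and by induction $V_n\ge1$ everywhere. Fatou's lemma gives

$$V\ge1,\qquad\lambda P_1V\le V+\mathbf 1_D. \tag{11}$$

*It controls mixing.* We claim that $d_k\le R\lambda^{-k}V$ for all integers $k\ge0$. This holds for $k=0$ because $d_0\le2$. It holds on $D$ because $d_k\le R\rho^k$ there. Off $D$ it follows by induction:

$$d_{k+1}\le P_1d_k\le R\lambda^{-k}P_1V\le R\lambda^{-k-1}V .$$

*Its tilted mean is bounded.* Put $w_n=\mathbb E[Z_nV(\zeta_n)]/\mathbb EZ_n$, so that $w_0=\mu V<\infty$. By (10), the Markov property and (11),

$$w_{n+1}\le\lambda^{2/3}\,\frac{\mathbb E[Z_nP_1V(\zeta_n)]}{\mathbb EZ_n}\le\lambda^{-1/3}(w_n+1).$$

Hence $\sup_nw_n\le K$.

To conclude for $r\ge1$, let $n=\lceil t\rceil$ and $k=\lfloor r\rfloor-1$. Then $d_r\le P_{n-t}d_k$, so

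$$\mathbb E[Z_td_r(\zeta_t)]\le\mathbb E[Z_td_k(\zeta_n)]\le K\lambda^{-r}w_n\,\mathbb EZ_n\le K\lambda^{-r}\,\mathbb EZ_t .$$

For $r<1$, use $d_r\le2$. ∎

**Proof of (I).** Assume (9) with $\delta\le\gamma/3$ small. Take

$$G_t=g_t(\xi_t),\qquad U_t=\int_0^{(T-t)/\varepsilon}P_rg_{t+\varepsilon r}(\xi_t)\,dr .$$

Then $\int_0^tG_s\,ds+\varepsilon U_t=\mathbb E[\int_0^TG_s\,ds\mid\mathcal F_t^\xi]$ is a martingale. Since $g$ is centred, $|U_t|\le\int_0^\infty d_r(\xi_t)c_{t+\varepsilon r}\,dr$.

The process $Z_t=\cosh|S_t|$ satisfies (10), because $\log\cosh$ is $1$-Lipschitz and $|\dot S|\le\delta/\varepsilon$. Lemma 4 therefore gives $\mathbb E[Z_t|U_t|]\le K\tilde c_t\,\mathbb EZ_t$. Lemma 3, with $\bar c=c+K\tilde c$, gives $\|a^{-1}\int_0^Tg_t(\xi_t)\,dt\|_p\le K$. ∎

**Proof of (II).** Take $N_u=a^{-1}\int_0^1f_t(\xi_t)\,dt$. Define

$$g_t=f_t+a(\kappa_t-\pi\kappa_t),\qquad Z_t=\exp\Big(\frac a\varepsilon\int_0^tg_s(\xi_s)\,ds\Big),\qquad m_t=\mathbb EZ_t ,$$

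and let $\mu_t\varphi=\mathbb E[Z_t\varphi(\xi_t)]/m_t$ be the tilted law of $\xi_t$.

Given $\zeta$, the variable $M_u$ is centred Gaussian, and $\mathbb E[e^{pM_u}\mid\zeta]=\exp(p\int_0^1\kappa_t(\xi_t)\,dt)$. Also, $(\log m_t)'=(p/a)\,\mu_tg_t$ almost everywhere. Therefore

$$\frac1p\log\mathbb E\,e^{p(N_u+M_u)}=\int_0^1\pi\kappa_t\,dt+\frac{\log m_1}p=\int_0^1\pi\kappa_t\,dt+\frac1a\int_0^1\mu_tg_t\,dt. \tag{12}$$

The identity $Z_t=1+(a/\varepsilon)\int_0^tZ_sg_s(\xi_s)\,ds$ and the Markov property give the Duhamel formula

$$\mu_t\varphi=\frac{\mu P_{t/\varepsilon}\varphi}{m_t}+a\int_0^{t/\varepsilon}\frac{m_{t-\varepsilon r}}{m_t}\,\mu_{t-\varepsilon r}\big(g_{t-\varepsilon r}\,P_r\varphi\big)\,dr. \tag{13}$$

Since $g$ is bounded, $Z$ satisfies (10) for small $\varepsilon$, and $|\log(m_{t-\varepsilon r}/m_t)|\le Kar\le\gamma r/3$. Lemma 4 gives $\mu_sd_r\le Ke^{-\gamma r}$ for all $s$.

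Suppose that $\pi\varphi=0$ and $|\varphi|\le K$, so that $|P_r\varphi|\le Kd_r$. Then the first term of (13) is $O(e^{-\gamma t/(2\varepsilon)})$ and the integrand is $O(e^{-\gamma r/2})$. In particular,

$$\|\mu_t-\pi\|_{\rm var}\le K\big(e^{-\gamma t/(2\varepsilon)}+a\big). \tag{14}$$

Now insert (13), with $\varphi=g_t$, into (12). The first term of (13) contributes $O(\varepsilon/a)$, which tends to $0$. For fixed $t>0$ and $r$, the integrand of (13) tends to $\pi(f_tP_rf_t)$. This follows from (14), from $m_{t-\varepsilon r}/m_t\to1$, and from the uniform convergence of $g_{t-\varepsilon r}$ and $g_t$ to $f_t$. By dominated convergence, (12) tends to

$$\int_0^1\Big(\pi\kappa_t+\int_0^\infty\pi(f_tP_rf_t)\,dr\Big)dt=\Lambda(u).\qquad∎$$

By Proposition 2, Theorem 1 is proved for model (M).

## 5. Model (S)

Regard functions on $E$ as column vectors, with the maximum norm. Write $Q_t=Q(t,X_t)$, so that

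$$\|Q_t-\bar Q_t\|\le K\min(1,a|\eta_t|).$$

We need one regularity estimate:

$$\int_0^{1-\tau}|\bar X_{t+\tau}-\bar X_t|^2\,dt\le K\tau\qquad(0\le\tau\le1). \tag{15}$$

To prove it, let $\omega_x(t)=e^{tA}x$ for $t\ge0$ and $\omega_x(t)=0$ for $t<0$. Direct computation gives

$$\int_{\mathbb R}|\omega_x(t+\tau)-\omega_x(t)|^2dt=\sum_k\frac{1-e^{-\alpha_k\tau}}{\alpha_k}\langle x,e_k\rangle^2\le\tau|x|^2 .$$

Since $\bar X_t=\omega_{X_0}(t)+\int_0^1\omega_{\bar F(s,\bar X_s)}(t-s)\,ds$, Minkowski's inequality gives (15).

**The corrector.** Put $L_t=\bar Q_t-\gamma\mathbf 1\nu_t$, where $\mathbf 1\nu_t$ is the matrix with all rows equal to $\nu_t$. Then $L_t+\gamma\,\mathrm{Id}$ is a Markov generator with invariant law $\nu_t$. Given a bounded centred $g$ with $|g_t|\le c_t$, solve the backward equation

$$\varepsilon\dot U_t=-L_tU_t-g_t,\qquad U_T=0 .$$

Its propagator over a time $\varepsilon r$ is $e^{-\gamma r}$ times a stochastic matrix. Hence $|U_t|\le\tilde c_t$. Define

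$$G_t=-(\varepsilon\dot U_t+Q_tU_t)(\xi_t)=g_t(\xi_t)-\gamma\nu_tU_t-\big((Q_t-\bar Q_t)U_t\big)(\xi_t). \tag{16}$$

Then $|G_t|\le c_t+K\tilde c_t$. By Dynkin's formula, $\int_0^tG_s\,ds+\varepsilon U_t(\xi_t)$ is a martingale, and it has finite variation.

To estimate $\nu_tU_t$, differentiate $e^{rL_t}U_{t+\varepsilon r}$ in $r$ and integrate. This gives

$$U_t=\int_0^{(T-t)/\varepsilon}e^{rL_t}\big[g_{t+\varepsilon r}+(L_{t+\varepsilon r}-L_t)U_{t+\varepsilon r}\big]\,dr. \tag{17}$$

We have $\nu_te^{rL_t}=e^{-\gamma r}\nu_t$ and $\nu_tg_s=(\nu_t-\nu_s)g_s$. Both $\nu_t$ and $L_t$ are Lipschitz functions of $(t,\bar X_t)$. So

$$|\nu_tU_t|\le K\int_0^{(T-t)/\varepsilon}e^{-\gamma r}\big(\varepsilon r+|\bar X_{t+\varepsilon r}-\bar X_t|\big)(c+\tilde c)_{t+\varepsilon r}\,dr .$$

Integrating in $t$, and using Cauchy–Schwarz and (15), we get

$$\int_0^T|\nu_tU_t|\,dt\le K\|c\|_{L^2}\int_0^\infty e^{-\gamma r}\sqrt{\varepsilon r}\,dr\le K\sqrt\varepsilon\,\|c\|_{L^2}. \tag{18}$$

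The last term of (16) is at most $Ka|\eta_t|\tilde c_t$ in norm. Consequently,

$$\Big\|\frac1a\int_0^T|g_t(\xi_t)-G_t|\,dt\Big\|_p\le K\|c\|_{L^2}\Big(1+\int_0^T\|\eta_t\|_p^2\,dt\Big)^{1/2}. \tag{19}$$

**Proof of (I).** Assume (9). Lemma 3 applies to $G_t$ and $U_t(\xi_t)$ with $\bar c=c+K\tilde c$, and gives $\|a^{-1}\int_0^TG_t\,dt\|_p\le K$. Adding (19) proves (I). ∎

In particular, (4), (5) and (6) are now available.

**Proof of (II).** Use the corrector for $g=f$ and $T=1$, and put $N_u=a^{-1}\int_0^1G_t\,dt$. This is linear in $u$. Both $U$ and $G$ are bounded uniformly in $\varepsilon$. The matrices $L_t$ and $\bar Q_t$ agree on the invariant subspace of $\nu_t$-centred vectors. So (17) and dominated convergence give, for $t<1$,

$$U_t\to U_t^0:=\int_0^\infty e^{rL_t}f_t\,dr=\langle u_t,\chi_t\rangle .$$

By (16) and (18), and then by (6) with $\psi_t(x,\cdot)=Q(t,x)U_t^0$,

$$\frac1a\int_0^1f_t(\xi_t)\,dt-N_u\approx\frac1a\int_0^1\big((Q_t-\bar Q_t)U_t^0\big)(\xi_t)\,dt\approx\int_0^1\nu_t\nabla Q(t,\bar X_t)[\eta_t]\,U_t^0\,dt .$$

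In the first relation we replaced $U$ by $U^0$. By (4), this costs at most $K\int_0^1|U_t-U_t^0|\,dt\to0$ in $L^p$. Differentiating $\pi Q=0$ and $\pi\mathbf 1=1$ at $(t,\bar X_t)$ gives

$$\nu_t\nabla Q[v]\,U_t^0=-\nabla\pi[v]\,\bar Q_tU_t^0=\nabla\pi[v]\,f_t=\langle u_t,B_t^\pi v\rangle .$$

This proves the first assertion of (II).

For the second, put $y_t=1+aU_t(\xi_t)$, which lies in $[\frac12,\frac32]$ for small $\varepsilon$. The process $y_t+(a/\varepsilon)\int_0^tG_s\,ds$ is a martingale. By the product rule,

$$\frac{y_t}{y_0}\exp\Big(\frac a\varepsilon\int_0^t\frac{G_s}{y_s}\,ds\Big)$$

is a bounded martingale of finite variation. Multiply it by the Wiener exponential martingale with terminal value $\exp(pM_u-p\int_0^1\kappa_t(\xi_t)\,dt)$. The latter is continuous and square integrable, so the covariation vanishes and the product is a martingale of mean one. Since $1/y_t=1-aU_t(\xi_t)/y_t$, the terminal value of the product is

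$$D_u=e^{p(N_u+M_u-\Theta_u)},\qquad\Theta_u=\int_0^1\Big(\frac{G_tU_t(\xi_t)}{y_t}+\kappa_t(\xi_t)\Big)dt-\frac1p\log\frac{y_1}{y_0}.$$

We have $|\Theta_u|\le K$. By (19), (4), the convergence $U\to U^0$, and (5),

$$\Theta_u\approx\int_0^1(f_tU_t^0+\kappa_t)(\xi_t)\,dt\approx\Lambda(u).$$

By linearity, $D_u^2=D_{2u}e^{p(\Theta_{2u}-2\Theta_u)}$, so $\mathbb ED_u^2\le e^{Kp}$. By Cauchy–Schwarz, the relation $\Theta_u\approx\Lambda(u)$ then also holds under the probability measure $D_u\,d\mathbb P$. As $\Theta_u$ is bounded,

$$\frac1p\log\mathbb E\,e^{p(N_u+M_u)}=\frac1p\log\mathbb E\big[D_ue^{p\Theta_u}\big]\to\Lambda(u).\qquad∎$$

By Proposition 2, Theorem 1 is proved for model (S) as well.
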